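# Equilibria and degree laws of networks shaped by an evolutionary game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations, the coevolutionary iterated Prisoner's Dilemma of Ebel and Bornholdt relaxes to network Nash equilibria and builds a broad, possibly scale-free degree distribution. Three exact results are proved for this model. For infinitely long encounters, relaxation occurs from every initial state, and all equilibria are classified. In any stationary regime, the degree distribution is cut off exponentially at a scale bounded by the mean degree plus the mean rewiring activity of an avalanche. At large mean degree, in a parameter range that includes the standard payoffs with all eight strategies, the network is solved: degrees follow a gamma law and degree correlations vanish. A true power law with an explicit exponent appears as soon as any fixed fraction of new partners is found through existing links.

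---

A plumber who botches jobs for a month loses customers in proportion to how many he had. Those customers call someone else, often the next name in the directory. Repeated across a town, such decisions determine who has a large business and who has a small one.

Games on lattices and networks have long served statistical physics as models of such interactions [3]. Ebel and Bornholdt [1,2] let agents with one move of memory revise both their strategies and their partners. Their simulations relaxed to states in which neither change pays. Repeated perturbations then produced a broad degree distribution that suggested scale-free behavior, together with enhanced clustering and, at high temptation, assortative mixing. The aim here is to establish by proof what this mechanism produces.

Partner switching has since been studied widely [4], analytically through a separation of time scales [5] or approximate master equations [6]. Exact solutions are known for rewiring without a game. Preferential rewiring of single links gives gamma-type degree laws [7,8]. Lynn, Holmes, and Palmer found the exponent $1+1/q$ when random nodes lose all their links and a fraction $q$ of these reattach preferentially; they treated partial loss by simulation [9]. In the game, the loss of links is an outcome of strategic choices, and one has to control the avalanches that cause it. We know of no earlier proofs for the model of Ref. [1].

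Let $N\ge4$ agents occupy a simple graph with $L=KN/2$ links and mean degree $K\ge2$. Linked agents are *partners*. A move pays 3 for mutual cooperation, 1 for mutual defection, and $t\in(3,6)$ and 0 to a defector and its victim. An encounter has $n$ moves, where $n$ is a multiple of 4 or $n=\infty$. Ref. [1] does not state $n$. Ref. [2] uses finite encounters and reports the same qualitative behavior for infinite ones.

After the opening move, a strategy always defects (D), always cooperates (C), repeats the opponent's last move (T), or does the opposite (A). A prefix s or g marks a defecting or cooperating opening, so there are eight strategies and gT is tit for tat. Let $a(s,s')$ be the payoff per move of $s$ against $s'$ (Tables I and II). An agent's payoff is the average of $a$ over its partners.

| | D | C | sT | gT | sA | gA |
|---|---|---|---|---|---|---|
| D | 1 | $t$ | 1 | 1 | $t$ | $t$ |
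| C | 0 | 3 | 3 | 3 | 0 | 0 |
| sT | 1 | 3 | 1 | $t/2$ | $Q$ | $Q$ |
| gT | 1 | 3 | $t/2$ | 3 | $Q$ | $Q$ |
| sA | 0 | $t$ | $Q$ | $Q$ | 2 | $t$ |
| gA | 0 | $t$ | $Q$ | $Q$ | 0 | 2 |

TABLE I. Payoff per move of the row strategy for $n=\infty$, with $Q=1+t/4$. The openings of D and C have no effect.

| $b$ | sD | gD | sT | sA | gA | sC |
|---|---|---|---|---|---|---|
| gT against $b$ | $n-1$ | $n+1$ | $nt/2$ | $nQ$ | $nQ$ | $3n+t-6$ |
| gC against $b$ | 0 | 3 | $3n-3$ | 0 | 3 | $3n-3$ |
| $b$ against gT | $n+t-1$ | $n+t+1$ | $nt/2$ | $nQ$ | $nQ$ | $3n+t-6$ |
| $b$ against gC | $nt$ | $nt-t+3$ | $3n+t-3$ | $nt$ | $nt-t+3$ | $3n+t-3$ |

TABLE II. Total payoffs for finite $n$. Among themselves, gT and gC earn $3n$.

We use the rules of Ref. [1] in continuous time, with two Poisson clocks per agent. *Strategy evolution*: At rate 1 the agent draws a uniformly random strategy and adopts it if its payoff strictly increases. *Network evolution*: At rate $\alpha\in(0,1]$ the agent draws a candidate uniformly from all agents. A candidate is *admissible* if it is neither the agent nor one of its partners. If an admissible candidate would pay more than the current average, the agent links to it and drops its worst partner. An isolated agent accepts any admissible candidate, and a random old link is then deleted. A state in which no change is possible is a *network Nash equilibrium*.

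**Theorem 1.** *For $n=\infty$, the dynamics almost surely reaches a network Nash equilibrium from every initial state. The equilibria are exactly the states without isolated agents in which either*

*(a) everyone plays gT or C, and at most a fraction $(8-t)/(3t-4)$ of each agent's partners play C, or*

*(b) everyone plays gT or D, and no link joins the two kinds.*

*Proof.* The state space is finite, so it suffices to find one path to an equilibrium from each state. This is the weak acyclicity argument of Young [10].

First fix a graph without isolated agents. Table I gives four facts.

1. If sT is a best reply, all partners play D. Otherwise gT or D is strictly better.
2. Without sT partners, gT does at least as well as C. It does strictly better if some partner plays D, sA, or gA.
3. Without sT and C partners, gA is not a best reply. If some partner plays sA or gA, then sA is better, and otherwise gT is.
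4. Without sT, C, and gA partners, sA is not a best reply. Against (D, gT, sA), the mixture $\frac14\mathrm D+\frac34\mathrm{gT}$ earns $(1,\frac52,\frac34+\frac{7t}{16})$, which exceeds $(0,Q,2)$ in each entry.

Allow only the following moves: an agent not playing a best reply adopts the first best reply in the list gT, D, sA, C. The list contains one, since gT weakly dominates sT and sA weakly dominates gA. Consider a closed communicating class of this restricted dynamics, and call an agent a *mover* if its strategy varies within the class. A mover must readopt every strategy it leaves. Every other agent plays a best reply throughout the class.

Nobody adopts sT or gA, so their players are not movers. By fact 1, the partners of sT players always play D. Movers therefore have no sT partners and never play C. By fact 2, the partners of C players always play C or gT, so they are not movers either.

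It follows that an agent who ever plays sA or gA has no sT or C partners. Fact 3 now excludes gA, and fact 4 excludes sA. A mover would thus alternate between D and gT among partners who play only D and gT. It would never adopt D, so there are no movers. The class is a single state, a Nash equilibrium on the fixed graph.

The same reasoning applies to any such Nash equilibrium. In it, a D player has no C partner, and an sT or gT partner would make gT strictly better. Hence each component plays only D, or only gT and C. In the second case, the condition on the fraction $f$ of C partners is that sA does not pay, $Q+(t-Q)f\le3$. The other deviations then do not pay either. The only possible link move is by a D player toward a C player. This proves the classification.

Now take any state. If an agent is isolated, the graph contains a cycle, because $L\ge N$. Let that agent link, and delete a link of the cycle. After removing all isolated agents in this way, pass to a Nash equilibrium as above. It contains no sT.

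If both D and C remain, let a D player link to a C player, who then switches to gT by fact 2, and repeat the procedure. With sT absent, nobody adopts C. The number of C players falls in each round, so the procedure ends. ∎

With one C among $k$ partners, the threshold in (a) gives the critical temptation $4(2k+1)/(k+3)$ of Ref. [2].

Let us now drive the system. Whenever it is in equilibrium, a uniformly random agent receives a uniformly random strategy, and the relaxation that follows is an *avalanche*. Ref. [1] leaves ties between worst partners open. We drop the perturbed agent if it is among them and otherwise choose at random. Only Theorem 2 uses this convention.

Call gT and gC *cooperative*, and also sC if $n=\infty$. The other strategies are *bad*. A *cycle* leads from one equilibrium with only cooperative strategies to the next, and it is normally a single avalanche. Its *activity* $W$ is the number of candidates drawn by agents who would accept at least one candidate.

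For $n=\infty$ the cycles have a stationary distribution with finite mean activity. This follows from Theorem 1, because perturbing one member of a D component to gT can convert the whole component.

One standard estimate will be used repeatedly. Let $Y$ count events, and let the compensator $\Lambda$ be the sum or integral of their conditional probabilities or rates. The processes $\exp[\pm Y-(e^{\pm1}-1)\Lambda]$ are supermartingales. Hence, with probability at least $1-2e^{-h}$,

$$\Lambda/2-h\le Y\le2\Lambda+h\quad\text{at all times.}\tag{1}$$

Below, $c$ and $B$ denote small and large positive constants that may change from line to line.

**Theorem 2.** *For any $N,K,n,t$, let the sequence of cycles be stationary with mean activity $\overline W<\infty$. For each $y\ge1$ there is an event $\mathcal A$ of probability at least $1-1/y$ such that, for every agent $v$ and every $x\ge0$, the degree $k_v$ at the end of a cycle satisfies*

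$$\Pr\big[\mathcal A\text{ and }k_v>B(1+x)(K+y\overline W)\big]\le Be^{-x}.\tag{2}$$

*The constant $B$ depends only on $\alpha$.*

*Proof.* Suppose that a cycle begins by giving sD to $v$, and that both clocks of $v$ are silent for one unit of time. This has probability at least $e^{-2}/8N$. Fewer than $2K$ agents have degree above $N/2$. For any partner $u$ of $v$ with degree at most $N/2$, consider the following event in that time interval:

- the strategy clock of $u$ is silent and its link clock rings;
- its first candidate was admissible at the start of the cycle;
- both clocks of that candidate are silent.

Its probability is at least $p=(1-e^{-\alpha})e^{-3}/4$. On this event the candidate offers 3, whereas $u$ earns less than 3 on average. The tables show that sD is a worst partner for every cooperative strategy. So $u$ drops $v$, unless the link has already been deleted.

The expected fraction of these partners for which the event occurs is at least $p$. The fraction therefore exceeds $p/2$ with probability at least $p/2$. Thus, whatever the past, a cycle removes at least $c(k_v-2K)$ links of $v$ with probability at least $c/N$.

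Group the cycles into blocks of $N$. Let $I$ indicate such a loss in a block, and let $G$ count the links that others make to $v$ in it. Then $I=1$ with conditional probability at least $c$, and the degree $k_v'$ after the block obeys

$$k_v'\le(1-c)^Ik_v+G+2K.\tag{3}$$

Let $\mathcal A$ be the event that, for every $m$, the last $m$ cycles have total activity at most $my\overline W$. The maximal ergodic inequality says that the supremum of the running averages of a stationary nonnegative sequence exceeds $y$ times its mean with probability at most $1/y$. So $\Pr[\mathcal A]\ge1-1/y$.

Number the blocks backward in time. Each candidate is $v$ with probability $1/N$. Apply (1) to the last $m$ blocks, with $h=m+x$ for the gains and $h=cm/4+x$ for the losses. Outside an event of probability $Be^{-x}$, we obtain on $\mathcal A$, for all $m$,

$$G_1+\dots+G_m\le(2y\overline W+1)m+x,\qquad I_1+\dots+I_m\ge cm/4-x.$$

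Iterating (3) gives $k_v\le\sum_m(G_m+2K)\varphi_m$, where $\varphi_m=\min\{1,(1-c)^{c(m-1)/4-x}\}$. These weights are nonincreasing, and their sum is at most $B(1+x)$. Summation by parts gives (2). ∎

At fixed $K$, a power law can therefore extend over a range that diverges with $N$ only if the mean activity diverges too.

The degree distribution itself can be found at large $K$. To see what a power law requires, we include one extension. With probability $q\in[0,1)$ the candidate is a *referral*, the agent at a uniformly random link end. Agent $w$ is then drawn with probability

$$p_w=\frac{1-q+qk_w/K}{N}.$$

The model of Ref. [1] is $q=0$. Let $\mu$ be the fraction of strategies that are cooperative. We treat two cases.

- **(I)** All eight strategies are present, $n$ is finite, and $t\ge6-6/n$. Here $\mu=1/4$. For $n=4$ this covers $4.5\le t<6$, including the standard value $t=5$.
- **(II)** The strategy sT is omitted, and $n$ and $t$ are arbitrary. Here $\mu=2/7$ for finite $n$ and $\mu=3/7$ for $n=\infty$. Reduced strategy sets were also considered in Ref. [2].

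Put $\theta=\mu/\alpha$ and $\kappa=(1-\mu)/(\theta+1)$. Let $X(\tau)$ start at 1 and grow according to

$$dX/d\tau=\kappa(1-q+qX).\tag{4}$$

At rate $1-\mu$, it is multiplied by an independent factor with distribution function $u^\theta$ on $[0,1]$. Growth-collapse processes of this kind, and the gamma laws they produce, are classical [11,12]. The task is to derive this process from the game.

**Theorem 3.** *Assume (I) or (II), and let $K=N^{\beta+o(1)}$ with $1/\theta<\beta<1$. Start with all agents playing gT on a uniformly random graph with $L$ links, and fix $\tau>0$. As $N\to\infty$, the first $J=\lfloor\tau N\rfloor$ avalanches all end in cooperative equilibria with probability tending to one. For the resulting network, the following limits hold in probability.*

*(i) The empirical distribution of $k/K$ and all its moments converge to those of $X(\tau)$.*

*(ii) The Pearson coefficient $r$ of the degrees at the two ends of a link tends to zero.*

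*(iii) If $\beta>1/2$, the clustering coefficient is $C_\Delta=(1+o(1))\,(K/N)\,\langle X(\tau)^2\rangle^2$.*

*As $\tau\to\infty$, the law of $X(\tau)$ converges exponentially fast to the density*

$$\rho(x)\propto\begin{cases}x^\theta e^{-(\theta+1)x},&q=0,\\[2pt] x^\theta(1-q+qx)^{-1-(\theta+1)/q},&0<q<1.\end{cases}\tag{5}$$

*For $q>0$ its tail is $x^{-\gamma}$, with*

$$\gamma=2+(\theta+1)\,\frac{1-q}{q}.\tag{6}$$

*Proof.* Put $h=\log^2N$, so that (1) can be applied to polynomially many counts at once. Call an event *likely* if its probability can be brought arbitrarily close to one by choosing first the constants $B$ and then $N$ large. The constants may now depend on all fixed parameters.

*Step 1: The course of an avalanche.* In both cases the tables give, for cooperative $s$ and bad $b$,

$$a(s,b)\le a(\mathrm{gT},b)<3,\qquad a(b,\mathrm{gT})<3,\qquad a(b,\mathrm{gT})\le a(b,s).\tag{7}$$

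The first inequality is where (I) or (II) is needed. It is strict for $b=\mathrm{sD}$ and $s\neq\mathrm{gT}$.

Choose $\eta>0$ with $6\eta+\max_ba(b,\mathrm{gT})<3(1-\eta)$. Call a state *safe* if every agent has partners and less than a fraction $\eta$ of them play something other than gT. In a safe state, every cooperative strategy earns strictly more than every bad one. We stop the process at the first unsafe state. Until then, (7) implies that an avalanche started at $v$ runs as follows.

- Only $v$ can be bad. It stays bad until its clock first proposes a cooperative strategy. The duration $\ell$ of this period is zero with probability $\mu$, and otherwise exponential with rate $\mu$.
- An unperturbed agent playing gT keeps it.
- While $v$ is bad, its partners accept any admissible candidate and drop $v$.
- The only other link moves are *own moves* of $v$, which require a candidate not playing gT.
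- Once $v$ is cooperative, all payoffs equal 3 and the avalanche is over.

We may attach the link clock of each partner to the link end located at $v$. Each such end then rings at rate $\alpha$ and jumps to the candidate, if admissible. It stays silent with probability $U=e^{-\alpha\ell}$. Given $\ell>0$, we have $\Pr[U\le u]=u^\theta$. The independent pairs $(v_i,U_i)$, $i\le J$, can be drawn in advance, and we call them the *environment*.

*Step 2: It is likely that all states are safe.* Let $y_w$ be the product of the $U_i$ with $v_i=w$, and put

$$R_j=\{v_i:\ i\le j,\ \ j-i\le h^2N/(Ky_{v_i})\}.$$

This set will be shown to contain all agents not playing gT during avalanche $j$.

It is likely that every $\ell_i\le h$, that no agent is perturbed more than $O(\log N/\log\log N)$ times, and that

$$\min_wKy_w\ge N^{\beta-1/\theta-o(1)},\qquad\max_j|R_j|\le N^{1+o(1)}/K.\tag{8}$$

The first bound follows from Markov's inequality, because $\langle y_w^{-z}\rangle\le\exp[\tau(\langle U^{-z}\rangle-1)]<\infty$ for $0<z<\theta$. For the second, condition on the sequence $(v_i)$. The $y_w$ are then independent, and $\langle1/y_w\rangle\le N^{o(1)}$ since $\theta>1$. An agent last perturbed at $j-g$, with $g\ge1$, belongs to $R_j$ with probability at most $N^{1+o(1)}/(Kg)$. Sum over $g$ and apply (1).

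Next we bound the degrees from above. By Chernoff bounds, the initial degrees likely lie in $[0.9K,2K]$. The integrated rate $\Lambda$ of all link clocks that can cause a change is at most $\alpha\sum_i(k_{v_i}+1)\ell_i$. Its mean is $O(KN)$, because $v_i$ is uniform and the mean degree is always $K$. So it is likely that $\Lambda\le BKN$.

Let $Z_u$ be $K$, plus the initial degree of $u$, plus the number of times $u$ has been accepted as a candidate. Since $p_u\le Z_u/KN$, Eq. (1) gives $Z_u\le3K+h+(2/KN)\int Z_u\,d\Lambda$. Gronwall's inequality yields

$$k_u\le Z_u\le BK,\qquad p_u\le B/N.\tag{9}$$

Call $u$ *active* while it is bad or has a bad partner. By (1) and (9), it is active in at most $BK$ avalanches, and hence for a total time of at most $BKh$.

The following four estimates are then likely for all agents up to the stopping time.

(a) *At least $Ky_w/3$ of the ends initially at $w$ never ring.* Given the environment, they do so independently with probability $y_w$, and (1) and (8) apply. Such an end leaves $w$ only if an own move drops $w$.

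(b) *If $w$ is not perturbed and does not play gT during a run of completed avalanches, its degrees at their starts sum to at most $BhN$.* With probability $k_w/N$, the next perturbed agent $v$ is a partner of $w$. With a further constant probability, $v$ receives sD and $w$ draws gT before either agent changes anything else. In that case $w$ adopts gT. Apply the lower bound in (1) from every starting index.

(c) *As long as all agents not playing gT lie in the current $R_j$, own moves drop $w$ at most $N^{o(1)}$ times.* Such a move requires $w$ to be active and the candidate to lie in $R_j$. By (8) and (9), the compensator is at most $BKh\max_j|R_j|/N=N^{o(1)}$.

(d) *At most $N^{o(1)}$ links ever join $u$ to $R_j$.* Condition on the environment, which fixes $R_j$. The initial number is hypergeometric with mean $N^{o(1)}$. A new link needs an active $u$ to draw a member of $R_j$, or an active member to draw $u$. The compensator is again at most $BKh|R_j|/N$.

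We now use induction on $j$. Suppose that $k_w\ge Ky_w/4$ for all $w$ before avalanche $j$, and that the claim about $R_i$ holds for $i<j$. An agent not playing gT has not played it since its last perturbation. By (b), it therefore lies in $R_j$.

By (a), (c), and (8), the bound $k_w\ge Ky_w/4$ persists through avalanche $j$. Every degree is thus at least a fixed positive power of $N$. By (d), only $N^{o(1)}$ partners of any agent do not play gT. All states are therefore safe, and the process is never stopped.

*Step 3: Link ends move almost independently.* Define weights, initially $x_w=1$, that are updated in avalanche $i$ by

$$x_w\to x_w+g_i(1-q+qx_w)-\delta_{w,v_i}Ng_i,\qquad g_i=\frac{(1-U_i)x_{v_i}}{N}.\tag{10}$$

Their sum remains $N$. Construct a reference multigraph whose $2L$ link ends are initially independent and uniform. In avalanche $i$, each end at $v_i$ that rings jumps once, to agent $w$ with probability $P_w=(1-q+qx_w)/N$. Given the environment, the ends remain independent, and (10) says that each is at $w$ with probability $x_w/N$. The reference is thus a random graph with prescribed expected degrees, of the type studied in Ref. [13].

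Obtain the real initial graph by redrawing loops and repeated links, and *mark* these links. Their expected fraction is $O(K/N)$. Unmarked links occupy the same place in both networks and share their clocks. When one rings, couple the real candidate and the reference target optimally. Mark the link if the two differ, if the candidate is inadmissible, or if an own move affects it. Stop marking if a state is unsafe or a degree exceeds $BK$.

Let $m_i$ be the expected marked fraction after avalanche $i$. The total variation distance between $p$ and $P$ is

$$\frac q{2N}\sum_w|k_w/K-x_w|.$$

During avalanche $i$, its mean is at most $m_{i-1}+K^{-1/2}+O(1/N)$. The three terms come from the marked links, the binomial fluctuations of the reference degrees, and the moves within that avalanche.

A candidate is inadmissible with probability $O(K/N)$. At most $BK$ unmarked ends ring, and the mean number of own moves is $O(1)$. Hence

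$$m_i\le m_{i-1}+\frac BN\Big(m_{i-1}+K^{-1/2}+\frac KN\Big),$$

so that $m_J=O(K^{-1/2}+K/N)$. In particular, in probability,

$$\frac1N\sum_w|k_w/K-x_w|\to0.\tag{11}$$

*Step 4: The weights.* The conditional mean of $g_i$ is $\langle1-U\rangle/N=\kappa/N$. By (10), $1+x_w\le2\exp\sum_ig_i$. As long as $\sum_ig_i\le\kappa\tau+1$, the weights are therefore bounded, and $\sum_i(g_i-\kappa/N)$ is a martingale with increments $O(1/N)$. By Doob's inequality it tends to zero uniformly, so this condition holds throughout with probability tending to one.

On the time scale $i/N$, each weight consequently follows (4) between its own perturbations. The bad perturbations of two given agents converge to independent Poisson processes of rate $1-\mu$. Their weights converge to independent copies of $X$, which gives convergence of the empirical law. Together with (9) and (11), this proves (i).

A stationary density balances the upward and downward flux through each level $x$:

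$$\kappa(1-q+qx)\rho(x)=(1-\mu)\int_x^\infty\rho(z)\,(x/z)^\theta\,dz.$$

With $\phi=(1-q+qx)x^{-\theta}\rho$, this becomes $\phi'=-(\theta+1)\phi/(1-q+qx)$. Its solution is (5), which has mean 1 and the tail (6).

Now drive two copies of $X$ by the same jumps. Their difference grows at rate $\kappa q$ and is multiplied by the jump factors. Its mean absolute value therefore decays as $e^{-\kappa(1-q)\tau}$. Taking one copy stationary proves convergence to (5).

*Step 5: Correlations and triangles.* The two ends of a reference link are independent given the environment, and the marked fraction vanishes. By (9) and (11), the scaled degrees at the ends of a random real link converge to two independent, bounded, nonconstant variables. This proves (ii).

For $\beta>1/2$, any two agents likely have at most $K^2N^{-1+o(1)}$ common partners in either network. For the reference and the initial graph, this follows from Chernoff bounds. In the real network, each agent is ever linked to at most $KN^{o(1)}$ others, by (9) and the bound on its active time. A new common partner arises when one agent of the pair links with a partner of the other. As in (d), the compensator is at most $K^2N^{-1+o(1)}$.

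The marked fraction is polynomially small, so marked links lie in only $o(K^3)$ triangles. Write $\overline{x^2}=N^{-1}\sum_wx_w^2$. Given the environment, the number of reference triangles has mean $(1+o(1))K^3(\overline{x^2})^3/6$. By the Efron–Stein inequality, its variance is $O(L(K^2/N)^2)=o(K^6)$. The number of connected triples is $(1+o(1))NK^2\overline{x^2}/2$. Three times the ratio of triangles to triples gives (iii). ∎

For the original rule $q=0$, the moments of $X$ obey

$$\frac{d\langle X^j\rangle}{d\tau}=j\kappa\langle X^{j-1}\rangle-\frac{(1-\mu)j}{\theta+j}\langle X^j\rangle,$$

so they also converge to those of (5). In case (I), taking $N\to\infty$ and then $\tau\to\infty$, the degree variance $\sigma^2$ and, for $\beta>1/2$, the clustering are

$$\sigma^2\simeq\frac{4\alpha}{1+4\alpha}K^2,\qquad C_\Delta\simeq\frac KN\Big(\frac{1+8\alpha}{1+4\alpha}\Big)^2 .$$

The variance exceeds the Poisson value $K$ by an unbounded factor, yet the tail is exponential. The rewiring rate sets the width, and the temptation drops out. Statement (iii) also confirms, in this regime, the observation of Ref. [1] that the degree distribution alone accounts for the clustering.

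With referrals, Eq. (6) takes every value above 2. Its formal limit $\theta\to0$, in which a bad agent loses all its links, is the exponent of Ref. [9].

The simulations of Ref. [1] have $N=500$ and are not covered by Theorem 3, but they allow a comparison. For $q=0$ and finite $K$, the reference network has Poisson degrees with a gamma-distributed mean. This negative binomial law ties the skewness to the variance without a free parameter:

$$\lambda_3=\frac{2\sigma^2-K}{K\sigma}.\tag{12}$$

We have not proved (12) for the game at fixed $K$. It matches both subcritical runs ($t=3.5$) within two standard deviations (Table III). The runs at higher temptation are less skewed than this exponentially decaying law, so their skewness gives no evidence for a heavier tail.

| $K$ | $t$ | $\sigma^2$, Ref. [1] | $\lambda_3$, Ref. [1] | Eq. (12) |
|---|---|---|---|---|
| 5 | 3.5 | 10.4 | 0.964(74) | 0.98 |
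| 20 | 3.5 | 125 | 0.873(89) | 1.03 |
| 5 | 5.0 | 19.3 | 1.22(13) | 1.53 |
| 5 | 5.1 | 20.6 | 1.39(13) | 1.60 |
| 20 | 5.0 | 261 | 0.753(72) | 1.55 |
| 20 | 5.4 | 398 | 0.906(36) | 1.94 |

TABLE III. Published cumulants compared with the negative binomial relation.

In summary, relaxation to network Nash equilibria is a theorem for infinitely long encounters. At large degree, the broad distribution arises because agents gain links uniformly and lose them proportionally when they misbehave. This gives a gamma law without degree correlations, and any positive rate of referrals turns it into a power law.

Some regimes remain open. Theorem 3 needs $\alpha<\mu$ and a growing mean degree, and it does not cover all eight strategies when $t<6-6/n$. In particular, it does not solve the sparse critical regime in which Ref. [1] observed assortative mixing. There, Theorem 2 shows that uniform partner search can sustain a scale-free tail in a stationary state only if the mean avalanche activity diverges.

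---

[1] H. Ebel and S. Bornholdt, *Evolutionary games and the emergence of complex networks*, arXiv:cond-mat/0211666 (2002).

[2] H. Ebel and S. Bornholdt, Phys. Rev. E **66**, 056118 (2002); arXiv:cond-mat/0208273.

[3] M. A. Nowak and R. M. May, Nature **359**, 826 (1992).

[4] M. Perc and A. Szolnoki, BioSystems **99**, 109 (2010).

[5] J. M. Pacheco, A. Traulsen, and M. A. Nowak, Phys. Rev. Lett. **97**, 258103 (2006).

[6] H.-W. Lee, N. Malik, and P. J. Mucha, *Evolutionary prisoner's dilemma games coevolving on adaptive networks*, arXiv:1702.05119.

[7] T. S. Evans and A. D. K. Plato, *Exact solution for the time evolution of network rewiring models*, arXiv:cond-mat/0612214.

[8] B. Ráth, *Time evolution of dense multigraph limits under edge-conservative preferential attachment dynamics*, arXiv:0912.3904.

[9] C. W. Lynn, C. M. Holmes, and S. E. Palmer, *Emergent scale-free networks*, arXiv:2210.06453.

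[10] H. P. Young, Econometrica **61**, 57 (1993).

[11] O. Boxma, D. Perry, W. Stadje, and S. Zacks, Adv. Appl. Probab. **38**, 221 (2006).

[12] D. Dufresne, Bernoulli **2**, 287 (1996).

[13] I. Norros and H. Reittu, Adv. Appl. Probab. **38**, 59 (2006).
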